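\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{float}
\usepackage[noend]{algpseudocode}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{The Classical Greedy Curve Suffices:\\ A Short Analysis of Constrained $\boldsymbol{k}$-Submodular Maximization}}
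\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-submodular function evaluates partial assignments of $k$ labels to a ground set. For nonnegative, possibly non-monotone functions with $k\ge2$, Chen et al.\ recently obtained a $1/2$-approximation under cardinality and knapsack constraints and a $(\sqrt2-1)$-approximation under a matroid constraint. We give a short, self-contained proof of all three guarantees, with the same query bounds and a single greedy procedure.

The main observation is that the classical greedy curve $1-e^{-x}$, scaled to equal $1/2$ at $x=1$, is a valid induction hypothesis. One induction then covers both cardinality and knapsack constraints, and its step is a tangent-line inequality.

\medskip
\noindent\textbf{Keywords:} $k$-submodular maximization; Randomized greedy; Approximation algorithms.
\end{abstract}

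\section{Introduction}

Fix a set $V$ of $n$ elements. A set function on $V$ is \emph{submodular} when the marginal value of an element can only shrink as the chosen set grows. If every chosen element must also receive a label from $[k]=\{1,\dots,k\}$, the corresponding notion is \emph{$k$-submodularity}~\cite{HK12}.

\begin{definition}\label{def:ksub}
Let $(k+1)^V$ be the set of vectors in $\{0,1,\dots,k\}^V$, where $0$ means ``unassigned''. The vector $\bx\sqcap\by$ keeps the labels on which $\bx$ and $\by$ agree and is $0$ elsewhere. The vector $\bx\sqcup\by$ is $0$ where $\bx$ and $\by$ have different nonzero labels, and is their coordinatewise maximum elsewhere. We call $f:(k+1)^V\to\mathbb R$ \emph{$k$-submodular} if
\[
f(\bx)+f(\by)\ge f(\bx\sqcap\by)+f(\bx\sqcup\by)\qquad\text{for all }\bx,\by.
\]
\end{definition}

Throughout, $k\ge2$ and $f$ is nonnegative, but $f$ need not be monotone. The task is to maximize $f(\bx)$ subject to $\supp(\bx):=\{v:\bx_v\ne0\}$ lying in a family $\mathcal P\subseteq2^V$.

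Without constraints, Iwata, Tanigawa, and Yoshida~\cite{ITY16} achieved the ratio $1/2$. With polynomially many queries, this is optimal for $k=2$~\cite{FMV11,WZ16} and asymptotically optimal as $k\to\infty$~\cite{ITY16}. Under cardinality, matroid, and knapsack constraints, greedy algorithms achieve $1/2$ for monotone $f$~\cite{OY15,Sak17,Wan25}, while the non-monotone ratio stood at $1/3$~\cite{NT20,SLL22,Wan25}. Chen, Chen, Gao, Jiang, Wang, and Yang~\cite{CCGJWY} passed this barrier with their \emph{proportional Top-2 rule}. They reached $1/2$ for cardinality and knapsack constraints by a Bellman-style analysis built on a specially designed rational weight function. This leads to the following question.

\emph{Does the ratio $1/2$ already follow from the textbook analysis of the greedy algorithm?}

We show that it does, with one additional use of concavity. The result is a short proof of the main theorems of~\cite{CCGJWY} (Theorems~1.2 and~1.3 there), which we state together.

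\begin{theorem}[Chen et al.~\cite{CCGJWY}]\label{thm:main}
Let $k\ge2$. Nonnegative $k$-submodular maximization has polynomial-time randomized combinatorial algorithms that achieve, in expectation,
\begin{enumerate}
\item ratio $\sqrt2-1$ under a matroid constraint, with $O(n^2k)$ value queries;
\item ratio $1/2$ under a cardinality bound $B$, with $O(Bnk)$ value queries;
\item ratio $1/2$ under a knapsack constraint with nonnegative label-independent costs, with $O(n^3k^2)$ value queries.
\end{enumerate}
\end{theorem}

The three parts are proved as Theorems~\ref{thm:matroid}, \ref{thm:card} and~\ref{thm:knap}. For parts 2 and 3 we analyze the same algorithms as~\cite{CCGJWY}. For part 1 we use the same greedy procedure again, in place of their sampling from a maximum-weight base.

\subsection{Technical overview}

\noindent\textbf{Local analysis.}
As usual, the current solution $\bs$ is compared with a hybrid $\bh$, which completes $\bs$ by elements of an optimum. Let $D=f(\bh)-f(\bs)$, let $G$ be the expected gain of a greedy step, and put $Q=(1+\sqrt2)/2$. In expectation, a step lowers $D$ by at most $2G$ if it selects an element of $\bh$, and by at most $QG$ otherwise. Also, each element of $\bh$ outside $\bs$ contributes to $D$ at most $Q$ times its own expected gain.

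\medskip
\noindent\textbf{The greedy curve.}
Consider a cardinality constraint. If the algorithm selects only optimal elements, these bounds give the ratio $1/2$. If it selects none, they give the recurrence of Nemhauser, Wolsey, and Fisher~\cite{NWF78}, and hence the ratio $(1-1/e)/Q>0.52$. To treat runs that mix the two kinds of step, we scale the curve from that recurrence:
\[
\varphi(x)=\frac{1-e^{-x}}{2(1-1/e)},\qquad \varphi(1)=\frac12 .
\]
Let $x$ be the remaining budget divided by the cost of the remaining optimal elements. We prove by induction that the algorithm gains at least $\varphi(x)D$ in the rest of its run. A step outside the optimum is the classical case. A step inside the optimum may lose more of $D$, but it also moves $x$ less, by a factor of about $1-x$. The concavity bound $\varphi(1-x)\ge(1-x)/2$ is what makes this trade favorable.

\medskip
\noindent\textbf{Comparison with the original proof.}
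We take from~\cite{CCGJWY} the Top-2 rule, its local bounds, and the idea of weighting $D$ according to the remaining budget and the remaining optimal cost. The treatment of the guessed element for a knapsack is also theirs, following Wang~\cite{Wan25}. We reprove everything that we use.

Our contribution is the induction with $\varphi$ (Lemma~\ref{lem:main}). It replaces the abstract backward-induction proposition, the rational weight with its two recurrences, and the separate verifications for the two constraints~\cite[Proposition~6.2, Lemma~6.3, Theorems~6.4 and~6.5]{CCGJWY}. It needs no positive parts, no rule for switching weights off, no terminal condition, and no separate analysis of rejected or zero-cost elements. We also derive the local bounds from a single inequality, and the matroid proof needs only the augmentation axiom.

\subsection{Other related works and organization}

\noindent\textbf{Origins of the tools.}
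Hybrid solutions and proportional randomization go back to the double greedy algorithm~\cite{BFNS15} and its $k$-submodular extensions~\cite{WZ16,ITY16}. Exchanging one optimal element per greedy step is the standard matroid argument, used for $k$-submodular functions in~\cite{Sak17,SLL22}. The curve $1-e^{-x}$ comes from~\cite{NWF78}; see~\cite{Svi04} for its use with costs.

\medskip
\noindent\textbf{Other results for constrained $k$-submodular maximization.}
Continuous methods give ratios above $\sqrt2-1$ for matroids~\cite{Agg26}, up to $0.48$~\cite{WWY26}. Chen, Gao, Jiang, and Yang~\cite{CGJY26} obtain $1/2-\varepsilon$ for a fixed number of knapsacks. They keep the rational weight of~\cite{CCGJWY} and use it in a forward potential argument.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:local} describes the greedy procedure and analyzes one step. Section~\ref{sec:matroid} treats matroids, Section~\ref{sec:half} proves both $1/2$ guarantees, and Section~\ref{sec:conclusion} concludes.

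\section{Preliminaries}\label{sec:prelim}

The function $f$ is given by a value oracle, and $\bo$ denotes an optimal feasible solution. We write $\bx\preceq\by$ if $\by$ agrees with $\bx$ on $\supp(\bx)$, and $\bx_{-v}$ for $\bx$ with coordinate $v$ set to $0$. For $v\notin\supp(\bx)$ and $i\in[k]$, let $\Delta_{v,i}f(\bx)=f(\bx+i\one_v)-f(\bx)$, where $\one_v$ is the unit vector at $v$.

We use only two consequences of Definition~\ref{def:ksub}, known as \emph{orthant submodularity} and \emph{pairwise monotonicity}~\cite{WZ16}:
\begin{align}
\Delta_{v,i}f(\bx)&\ge\Delta_{v,i}f(\by) &&(\bx\preceq\by,\ v\notin\supp(\by)),\label{eq:orthant}\\
\Delta_{v,i}f(\bx)+\Delta_{v,j}f(\bx)&\ge0 &&(v\notin\supp(\bx),\ i\ne j).\label{eq:pair}
\end{align}
The first is the definition applied to $\bx+i\one_v$ and $\by$. The second is the definition applied to $\bx+i\one_v$ and $\bx+j\one_v$.

\medskip
\noindent\textbf{Constraints.}
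Each element has a cost $c_v\ge0$. Put $c(S)=\sum_{v\in S}c_v$ and $c(\bx)=c(\supp(\bx))$. A \emph{knapsack} constraint is $c(S)\le1$. A \emph{cardinality} constraint is $|S|\le B$ for an integer $B\ge1$. A \emph{matroid} constraint is a nonempty family $\mathcal P$, closed under subsets, with the augmentation property: if $S,T\in\mathcal P$ and $|S|<|T|$, then $S\cup\{u\}\in\mathcal P$ for some $u\in T\setminus S$. For cardinality and matroid constraints we set all costs to $1$.

\medskip
\noindent\textbf{Hybrid solutions.}
A \emph{hybrid} for $\bs$ is any $\bh\succeq\bs$, feasible or not. Its \emph{residual set} and \emph{gap} are
\[
R=\supp(\bh)\setminus\supp(\bs),\qquad D(\bs,\bh)=f(\bh)-f(\bs).
\]

\section{Local Analysis of the Top-2 Rule}\label{sec:local}

\subsection{The proportional Top-2 rule and the greedy procedure}

Fix $\bs$ and $v\notin\supp(\bs)$. Number the labels so that $\Delta_{v,1}f(\bs)\ge\Delta_{v,2}f(\bs)\ge\cdots$, and put
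\[
y_1=\Delta_{v,1}f(\bs),\qquad y_2=\max\{\Delta_{v,2}f(\bs),0\},\qquad \sigma=y_1+y_2 .
\]
By~\eqref{eq:pair}, $y_1\ge y_2\ge0$. The rule of~\cite{CCGJWY} draws label $j\in\{1,2\}$ with probability $p_j=y_j/\sigma$; if $\sigma=0$, it takes $p_1=1$ and $p_2=0$. In either case $p_1\ge p_2$ and $y_j=p_j\sigma$. Label $2$ is drawn only if its marginal gain is positive, so the expected gain is
\[
G_v(\bs)=p_1y_1+p_2y_2=(p_1^2+p_2^2)\,\sigma\ge0 .
\]
Call $v$ \emph{addable} at $\bs$ if $v\notin\supp(\bs)$ and $\supp(\bs)\cup\{v\}\in\mathcal P$. In Algorithm~\ref{alg:greedy}, all ties are broken by a fixed order, and $G_v(\bs)/c_v$ is read as $+\infty$ when $c_v=0$.

\begin{algorithm}[H]
\caption{Top-2 greedy}\label{alg:greedy}
\begin{algorithmic}[1]
\Require a feasible starting solution $\bs$
\While{some element is addable at $\bs$}
\State select an addable $v$ maximizing $G_v(\bs)/c_v$
\State draw a label $i$ for $v$ by the Top-2 rule, and set $\bs\gets\bs+i\one_v$
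\EndWhile
\State \Return $\bs$
\end{algorithmic}
\end{algorithm}

The output is feasible, and each iteration makes $O(nk)$ value queries. Let $W(\bs)$ be the expected total gain of the run started at $\bs$, so that its output has expected value $f(\bs)+W(\bs)$. If no element is addable, then $W(\bs)=0$. Otherwise the selected element $v$ is determined by $\bs$, and
\begin{equation}\label{eq:rec}
W(\bs)=G_v(\bs)+\E_i\,W(\bs+i\one_v).
\end{equation}
In particular, $W\ge0$.

\subsection{Deletion, addition, and replacement bounds}

Recall that $Q=(1+\sqrt2)/2$. The following bounds are due to Chen et al.~\cite[Lemma~6.1]{CCGJWY}.

\begin{lemma}\label{lem:local}
Let $\bh$ be a hybrid for $\bs$ with residual set $R$.
\begin{enumerate}
\item[(i)] For $u\in R$, we have $D(\bs,\bh)\le D(\bs,\bh_{-u})+QG_u(\bs)$. Hence $D(\bs,\bh)\le Q\sum_{u\in R}G_u(\bs)$.
\item[(ii)] Let $v\notin\supp(\bs)$ draw a label $i$ by the Top-2 rule at $\bs$. Put $\bs'=\bs+i\one_v$ and $\bh'=\bh_{-v}+i\one_v$. Then $\bh'$ is a hybrid for $\bs'$ with residual set $R\setminus\{v\}$, and
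\[
\E\,D(\bs',\bh')\ge D(\bs,\bh)-bG_v(\bs),\qquad\text{where } b=\begin{cases}Q,&v\notin R,\\ 2,&v\in R.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For any $v\notin\supp(\bs)$, write $G=G_v(\bs)$. Since $1/Q=2\sqrt2-2$,
\begin{equation}\label{eq:squares}
G-y_1/Q=(\sqrt2\,p_1-1)^2\sigma\ge0,\qquad 2G-\sigma=(p_1-p_2)^2\sigma\ge0 .
\end{equation}

For (i), deleting $u$ lowers the gap by $\Delta_{u,\bh_u}f(\bh_{-u})\le\Delta_{u,\bh_u}f(\bs)\le QG_u(\bs)$, using~\eqref{eq:orthant} and the first inequality of~\eqref{eq:squares} for $u$. Deleting all of $R$, one element at a time, gives the second claim.

For (ii), put $a_j=\Delta_{v,j}f(\bh_{-v})$ for $j\in[k]$, $a_0=0$, and $\ell=\bh_v$. By~\eqref{eq:orthant}, $a_1\le y_1$ and $a_j\le y_2$ for $j\ge2$. By~\eqref{eq:pair}, $-a_1\le a_j$ for $j\ge2$. The expected decrease of the gap is
\[
L=G+a_\ell-p_1a_1-p_2a_2\le G+a_\ell-(p_1-p_2)a_1 .
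\]
Substituting $y_j=p_j\sigma$ and using~\eqref{eq:squares}, we obtain
\[
\begin{aligned}
\ell=0:&\quad L\le G+(p_1-p_2)a_2\le G+(p_1-p_2)y_2=y_1\le QG,\\
\ell=1:&\quad L\le G+2p_2a_1\le G+2p_2y_1=\sigma\le2G,\\
\ell\ge2:&\quad L\le G+2p_1a_\ell\le G+2p_1y_2=\sigma\le2G .
\end{aligned}
\]
Since $\ell=0$ exactly when $v\notin R$, this proves (ii).
\end{proof}

\section{Single matroid constraints}\label{sec:matroid}

\begin{theorem}\label{thm:matroid}
Under a matroid constraint, Algorithm~\ref{alg:greedy} started at $\zero$ makes $O(n^2k)$ value queries and returns a solution of expected value at least $(\sqrt2-1)f(\bo)$.
\end{theorem}

\begin{proof}
There are at most $n$ iterations, which gives the query bound. We claim that $W(\bs)\ge D(\bs,\bh)/(2Q)$ whenever $\bs\preceq\bh$ and $\bh$ is feasible. As $1/(2Q)=\sqrt2-1$ and $f(\zero)\ge0$, the case $\bs=\zero$, $\bh=\bo$ is the theorem.

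We use induction on the number of unassigned elements of $\bs$. If $R=\emptyset$, the gap is zero. Otherwise all elements of $R$ are addable, so the algorithm selects some $v$ with $G:=G_v(\bs)\ge G_u(\bs)$ for all $u\in R$.

If $v\in R$, apply Lemma~\ref{lem:local}(ii) to $\bh$. If $v\notin R$, augment $\supp(\bs)\cup\{v\}$ from $\supp(\bh)$ until it has size $|\supp(\bh)|$. The resulting independent set omits exactly one $u\in R$. Delete this $u$ by Lemma~\ref{lem:local}(i), and apply part (ii) to $\bh_{-u}$. In both cases the new hybrid is feasible, and the gap falls by at most $2QG$ in expectation. By~\eqref{eq:rec} and induction,
\[
W(\bs)\ge G+\frac{D(\bs,\bh)-2QG}{2Q}=\frac{D(\bs,\bh)}{2Q}.\qedhere
\]
\end{proof}

\section{1/2-Approximation via the Classical Greedy Curve}\label{sec:half}

Both remaining constraints can be written as
\[
\mathcal P=\{S\subseteq V: c(S)<\beta\}.
\]
For a cardinality constraint take $\beta=B+1$. For a knapsack take any $\beta>1$ such that no subset of $V$ has cost in $(1,\beta)$. The number $\beta$ appears only in the analysis.

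\subsection{The curve and the induction}

Put
\[
K=2(1-1/e),\qquad \varphi(x)=\frac{1-e^{-x}}{K}.
\]
Then $\varphi$ is concave, $\varphi(0)=0$, and $\varphi(1)=1/2$. Moreover $Q<5/4<K$, because $\sqrt2<3/2$ and $e>8/3$. For $x\in[0,1]$ it follows that
\begin{equation}\label{eq:curve}
\begin{aligned}
1-Q\varphi(x)&\ge1-K\varphi(x)=e^{-x},\\
1-2\varphi(x)&=2\varphi(1-x)\,e^{-x}\ge(1-x)\,e^{-x},
\end{aligned}
\end{equation}
where the last step is concavity.

In the next lemma, $m$ bounds the cost of the residual elements, and all of them still fit as long as the algorithm has spent less than a further $r$.

\begin{lemma}\label{lem:main}
Let $\bs$ be feasible, and let $\bh$ be a hybrid for $\bs$ with residual set $R$. Suppose that $0<r\le m$, that $c(R)\le m$, and that $c(\bs)+r+c_u\le\beta$ for every $u\in R$. Then
\[
W(\bs)\ge\varphi(r/m)\,D(\bs,\bh).
\]
\end{lemma}

\begin{proof}
We use induction on the number of unassigned elements of $\bs$. Write $D=D(\bs,\bh)$ and $x=r/m$. Since $W\ge0$, we may assume $D>0$, so $R\ne\emptyset$. As $r>0$, every $u\in R$ is addable. Hence the algorithm selects some $v$, and $G:=G_v(\bs)$ satisfies $c_vG_u(\bs)\le c_uG$ for all $u\in R$ (trivially so if $c_v=0$). With $\delta=c_v/m$, Lemma~\ref{lem:local}(i) gives
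\begin{equation}\label{eq:density}
\delta D\le\frac Qm\sum_{u\in R}c_uG\le KG .
\end{equation}
If $c_v\ge r$, then $W(\bs)\ge G\ge xD/K\ge\varphi(x)D$, and we are done.

Otherwise let $\theta=1$ if $v\in R$ and $\theta=0$ if not, and put
\[
r'=r-c_v,\qquad m'=m-\theta c_v,\qquad x'=r'/m'.
\]
Whichever label is drawn, the pair $\bs',\bh'$ of Lemma~\ref{lem:local}(ii) satisfies the hypotheses with $r'$ and $m'$. Indeed, $0<r'\le m'$, $c(R\setminus\{v\})\le m'$, and $c(\bs')+r'=c(\bs)+r$. Dividing the identity $r=x'm'+c_v$ by $m$ gives
\begin{equation}\label{eq:move}
x-x'=(1-\theta x')\,\delta .
\end{equation}
Therefore
\begin{align*}
W(\bs)&\ge G+\varphi(x')(D-bG)&&\text{by~\eqref{eq:rec}, induction, and Lemma~\ref{lem:local}(ii)}\\
&\ge\varphi(x')D+(1-\theta x')\,e^{-x'}G&&\text{by~\eqref{eq:curve}}\\
&\ge\Bigl(\varphi(x')+\frac{e^{-x'}}{K}\,(x-x')\Bigr)D&&\text{by~\eqref{eq:density} and~\eqref{eq:move}}.
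\end{align*}
The expression in parentheses is the tangent to $\varphi$ at $x'$, evaluated at $x$. By concavity it is at least $\varphi(x)$.
\end{proof}

\subsection{Applications to cardinality and knapsack constraints}

\subsubsection{Cardinality constraint}

\begin{theorem}\label{thm:card}
Under a cardinality bound $B$, Algorithm~\ref{alg:greedy} started at $\zero$ makes $O(Bnk)$ value queries and returns a solution of expected value at least $f(\bo)/2$.
\end{theorem}

\begin{proof}
There are at most $B$ iterations. Lemma~\ref{lem:main} with $\bs=\zero$, $\bh=\bo$, and $r=m=B$ gives $f(\zero)+W(\zero)\ge\frac12(f(\zero)+f(\bo))\ge\frac12f(\bo)$.
\end{proof}

\subsubsection{Knapsack constraint}

\begin{algorithm}[H]
\caption{Top-2 greedy with one guessed element}\label{alg:knap}
\begin{algorithmic}[1]
\For{each $v\in V$ with $c_v\le1$ and each $i\in[k]$}
\State run Algorithm~\ref{alg:greedy} from $i\one_v$
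\EndFor
\State \Return the best of $\zero$ and the outputs of these runs
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:knap}
Under a knapsack constraint, Algorithm~\ref{alg:knap} makes $O(n^3k^2)$ value queries and returns a solution of expected value at least $f(\bo)/2$.
\end{theorem}

\begin{proof}
There are at most $nk$ runs, each with $O(n^2k)$ queries. If $|\supp(\bo)|\le1$, then $\bo$ is either $\zero$ or a starting solution, and the claim follows from $W\ge0$.

Otherwise choose $v\in\supp(\bo)$ so that the singleton $\by=\bo_v\one_v$ has the largest value. Let $z$ be a most expensive element of $\supp(\bo)\setminus\{v\}$, and put $\bh=\bo_{-z}\succeq\by$. By~\eqref{eq:orthant} and the choice of $v$,
\[
f(\bo)-f(\bh)\le f(\bo_z\one_z)-f(\zero)\le f(\by).
\]
Take $r=m=\beta-c_v-c_z$. The residual set $R=\supp(\bo)\setminus\{v,z\}$ satisfies $0\le c(R)<m$, because $c(\bo)<\beta$. Each $u\in R$ satisfies $c(\by)+r+c_u\le\beta$, because $c_u\le c_z$. By Lemma~\ref{lem:main}, the run from $\by$ has expected value
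\[
f(\by)+W(\by)\ge\tfrac12\bigl(f(\by)+f(\bh)\bigr)\ge\tfrac12f(\bo),
\]
and the algorithm returns a solution at least as good as the output of this run.
\end{proof}

Theorems~\ref{thm:matroid}, \ref{thm:card} and~\ref{thm:knap} together prove Theorem~\ref{thm:main}.

\section{Conclusions and future directions}\label{sec:conclusion}

All guarantees of Theorem~\ref{thm:main} follow from one greedy procedure, one local lemma, and two short inductions. The ratio $1/2$ uses the constant $Q$ only through $Q\le2(1-1/e)$. In words, the slack between $1-1/e$ and $1/2$ in the classical analysis pays for the loss caused by non-monotonicity.

The induction in Lemma~\ref{lem:main} relies on every residual element remaining addable while budget is left. This fails for a general matroid, and we do not know whether the ratio $1/2$ is attainable there. It would also be interesting to see whether $\varphi$ shortens the analysis for multiple knapsacks in~\cite{CGJY26}.

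\end{document}
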